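\documentclass{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\title{The Riemann hypothesis for the Goss zeta function via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be the ring of functions regular outside a closed point $\infty$ on a curve $X$ over a finite field. Kramer-Miller and Upton gave a formula for the valuations of the zeros of the Goss zeta function of $A$ when $X$ is ordinary. We give a short elementary proof of this formula when $\infty$ has degree one, for every genus, every finite field and every $p$-adic exponent. It rests on the Riemann--Roch theorem and an exchange argument, which also reproves Sheats' theorem for the affine line. The formula was stated for $\infty$ of any degree. We show that for degree at least two it is false, on every curve. Our proof therefore covers all pairs $(X,\infty)$ for which the statement is true.
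\end{abstract}

\tableofcontents

\section{Introduction}

The Riemann hypothesis prescribes the real parts of the zeros of $\sum n^{-s}$. For a function field, Goss constructed a version of this series whose values lie in characteristic $p$. The real part of a zero then becomes a valuation, and the problem is to find a Newton polygon.

Throughout, $X$ is a smooth projective geometrically connected curve of genus $g$ over $\F_q$, where $q=p^b$. We fix a closed point $\infty$ of degree $d$, and put $r=q^d$ and $A=H^0(X-\infty,\mathcal{O}_X)$. After choosing a uniformizer, the completed function field at $\infty$ is $K_\infty=\F_r(\!(\pi)\!)$. We write $\C_\infty$ for a completed algebraic closure of $K_\infty$, and $v$ for its valuation with $v(\pi)=1$.

\subsection{Background on the zeta function}

\subsubsection{The zeta function}

Each $a\in K_\infty^\times$ is uniquely the product of a root of unity, a power of $\pi$, and a $1$-unit $\langle a\rangle$. Let $h$ be the class number of $A$. If $\fraka$ is a non-zero fractional ideal and $\fraka^h=aA$, we let $\langle\fraka\rangle$ be the unique $1$-unit of $\C_\infty$ whose $h$-th power is $\langle a\rangle$. This is multiplicative in $\fraka$, and $\langle aA\rangle=\langle a\rangle$. For $y\in\Z_p$ set
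\[
  S_N(y)=\sum_{\fraka\subseteq A,\ \deg\fraka=N}\langle\fraka\rangle^y,
  \qquad
  Z_A(T,y)=\sum_{N\geq 0}S_N(y)T^N .
\]
The series $Z_A(T,y)$ is entire in $T$, and the Goss zeta function is $\zeta_A(x,y)=Z_A(x^{-1},-y)$; see \cite[Chapter 8]{Goss}. The \emph{real part} of a zero $T$ is $-d\,v(T)$. We write $R_A(y)$ for the multiset of real parts of the zeros of $Z_A(T,y)$. These are the slopes of the Newton polygon, multiplied by $d$. Indexing by $y$ rather than $-y$ is harmless, since $y$ ranges over all of $\Z_p$.

\subsubsection{Earlier work on the zeros}

For $A=\F_p[\theta]$, Wan \cite{Wan} proved that the real parts are distinct. Diaz-Vargas \cite{DV} gave a second proof using Carlitz's expansion of power sums \cite{Carlitz}. Over a general $\F_q$ this method requires that a certain optimization problem on digits have a unique solution. That was asserted by Carlitz, proved by Poonen for $q=4$, and proved in general by Sheats \cite{Sheats} through a long combinatorial argument. Results for certain curves of positive genus are due to Thakur \cite{Thakur}, B\"ockle \cite{Bockle} and Qiu \cite{Qiu}.

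The main theorem of Kramer-Miller and Upton \cite[Theorem 1.5]{KMU} states the following. For each $y\in\Z_p$ there is a finite or infinite sequence of positive integers $\alpha_{r,1}<\alpha_{r,2}<\cdots$, determined by $y$ and $r$, such that
\begin{equation}\label{eq:formula}
  R_A(y)=\{\underbrace{0,\dots,0}_{g-1+d}\}\ \sqcup\ \bigsqcup_{i}\,\{\underbrace{\alpha_{r,i}(r-1),\dots,\alpha_{r,i}(r-1)}_{d}\}
\end{equation}
whenever $X$ is ordinary. Their argument uses class field theory, unit-root $\tau$-modules and the Anderson--Monsky trace formula, followed by a delicate analysis of the permutations in a Fredholm determinant. Among later works, Chen and Ono \cite{ChenOno} reprove the case of $\F_p[\theta]$ and use Sheats' theorem as an input for general $q$, while Luo and Hu \cite{LuoHu} adapt the matrices of \cite{KMU} to Pellarin $L$-series. We know of no other proof for general ordinary curves.

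\subsection{Main results}

\subsubsection{A rational point at infinity}

Our first aim is a simple proof of the theorem of Kramer-Miller and Upton for $d=1$.

\begin{theorem}\label{t:main}
Fix $y\in\Z_p$. There is a finite or infinite sequence of positive integers $\alpha_{q,1}<\alpha_{q,2}<\cdots$, determined by $y$ and $q$, such that for every ordinary curve $X/\F_q$ and every point $\infty$ of degree one,
\[
  R_A(y)=\{\underbrace{0,\dots,0}_{g}\}\sqcup\{\alpha_{q,1}(q-1),\ \alpha_{q,2}(q-1),\ \dots\}.
\]
\end{theorem}

\subsubsection{A point at infinity of higher degree}

We do not prove \eqref{eq:formula} for $d\geq2$, because it is false there. Note that the $\alpha_{r,i}$ in \eqref{eq:formula} depend only on $y$ and $r$, so they have to be the integers that Theorem \ref{t:main} attaches to $\F_r[\theta]$.

\begin{theorem}\label{t:failure}
\leavevmode
\begin{enumerate}
\item Let $X=\mathbb{P}^1_{\F_2}$ and let $\infty$ be its point of degree two. Then $R_A(5)=\{0,12\}$. This is not of the form \eqref{eq:formula} for any choice of the $\alpha_{r,i}$.
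\item Let $X/\F_q$ be any curve and let $d\geq2$. Then \eqref{eq:formula} fails for all $y$ in a dense open subset of $\Z_p$.
\end{enumerate}
\end{theorem}

The first part is a hand computation, given in \S\ref{ss:example}, which can be read now. If $X$ is not ordinary, the number of zeros of real part $0$ is less than $g-1+d$ (see \S\ref{ss:reduction}). So the two theorems give the exact range of the formula.

\begin{corollary}
Formula \eqref{eq:formula} holds for every $y\in\Z_p$ if and only if $X$ is ordinary and $d=1$.
\end{corollary}

\subsection{Outline and summary}

\subsubsection{Summary of the proof}

Let $d=1$. We split $S_{g+n}(y)$ according to divisor classes. Up to a $1$-unit, a class contributes a sum $\sum_{u\in V}(1+u)^y$ over a Riemann--Roch space $V$ of dimension at least $n$. If the valuations occurring in $V$ are exactly $1,\dots,n$, this sum has the same leading term as the $n$-th coefficient for the affine line. Otherwise it has larger valuation. The classes of the first kind correspond to the non-effective classes of degree $g-1$, so their number does not depend on $n$. Taking $n=0$ shows that this number is prime to $p$ exactly when $X$ is ordinary. This count replaces the trace formula and the comparison of matrices in \cite{KMU}.

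For the affine line we need Sheats' uniqueness theorem, which we prove from scratch. We encode a term of Carlitz's expansion by an increasing chain of vectors indexed by $\Z/b\Z$. Lowering one vector of a minimal chain along an arc of $\Z/b\Z$ gives an inequality between digits of $y$. That inequality shows that a second minimal chain could be improved by raising it along an arc.

Several ingredients come from earlier work. The expansion in \S\ref{ss:expansion} is Carlitz's. Applying Riemann--Roch to power sums over a class is standard; see \cite{Goss} and \cite{Thakur}. The coordinates $pm_i-m_{i-1}$ of \S\ref{s:line} appear in \cite[\S3]{Sheats}. Our chains and their costs are the lexicographical permutations and $R$-values of \cite[\S6]{KMU}, and the truncation \eqref{eq:truncation} is modelled on one used there. The link between non-effective classes and the $p$-rank appears in work of Ballet, Ritzenthaler and Rolland \cite[\S4]{BRR}. What we add is the exchange argument of \S\ref{ss:minimal}, the leading term formula of Proposition \ref{p:leading}, and Theorem \ref{t:failure}.

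\subsubsection{Outline of article}

Section \ref{s:zeta} records two basic formulas. Section \ref{s:line} contains the combinatorics, and Theorem \ref{t:main} is proved in \S\ref{s:curves}. Section \ref{s:higher} proves Theorem \ref{t:failure} and is not needed for Theorem \ref{t:main}. No result of \cite{KMU} or \cite{Sheats} is used.

\section{The Goss zeta function}\label{s:zeta}

\subsection{Reduction to the residue field}\label{ss:reduction}

The generating series for the number of effective divisors on $X$ is $P(T)/((1-T)(1-qT))$, where $P\in1+T\Z[T]$. Recall that $P \bmod p$ has degree at most $g$, with equality exactly when $X$ is ordinary. Each $\langle\fraka\rangle^y$ is a $1$-unit, so $S_N(y)$ is integral and reduces to the number of ideals of degree $N$. Over the residue field of $\C_\infty$ we therefore have
\begin{equation}\label{eq:reduction}
  Z_A(T,y)\equiv\sum_{\fraka}T^{\deg\fraka}=\frac{(1-T^d)P(T)}{(1-T)(1-qT)}\equiv(1+T+\dots+T^{d-1})P(T).
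\end{equation}
Hence $0$ occurs in $R_A(y)$ at most $g-1+d$ times, with equality exactly when $X$ is ordinary. In particular this part of \eqref{eq:formula} is correct for all $d$.

\subsection{Carlitz's expansion}\label{ss:expansion}

Write $y=\sum_{e\geq0}y_ep^e$ with $0\leq y_e<p$. Let $\calD(y)$ be the multiset in which $p^e$ occurs $y_e$ times. We call its members the \emph{terms} of $y$. A finite submultiset of $\calD(y)$ with sum $x$ is equal to $\calD(x)$.

\begin{definition}
A tuple $\bfx=(x_1,\dots,x_n)$ of positive multiples of $q-1$ is \emph{admissible} if
\begin{equation}\label{eq:no-carry}
  \calD(x_1)\sqcup\dots\sqcup\calD(x_n)\subseteq\calD(y)
\end{equation}
as multisets. Its \emph{weight} is $x_1+2x_2+\dots+nx_n$. We let $W_n$ be the least weight of an admissible $n$-tuple, with $W_0=0$, and with $W_n=\infty$ if there is no such tuple.
\end{definition}

Deleting the last entry of a tuple shows that $W_n\leq W_{n+1}$. Let $\binom{y}{\bfx}\in\F_p$ be the coefficient of $z_1^{x_1}\cdots z_n^{x_n}$ in
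\[
  (1+z_1+\dots+z_n)^y=\prod_{e\geq0}\bigl(1+z_1^{p^e}+\dots+z_n^{p^e}\bigr)^{y_e}.
\]
By Lucas' theorem it is non-zero exactly when \eqref{eq:no-carry} holds. Also, $\sum_{c\in\F_q}c^x$ equals $-1$ if $x$ is a positive multiple of $q-1$, and equals $0$ for all other $x\geq0$. So for $u_1,\dots,u_n\in K_\infty$ of positive valuation,
\begin{equation}\label{eq:carlitz}
  \sum_{c_1,\dots,c_n\in\F_q}(1+c_1u_1+\dots+c_nu_n)^y=(-1)^n\sum_{\bfx\text{ admissible}}\binom{y}{\bfx}u_1^{x_1}\cdots u_n^{x_n}.
\end{equation}

\section{The affine line}\label{s:line}

\subsection{Statement of the main technical result}

For $A=\F_q[\theta]$ and $\pi=\theta^{-1}$, the coefficient $S_n(y)$ is the sum \eqref{eq:carlitz} with $u_j=\pi^j$. The summand indexed by $\bfx$ then has valuation equal to the weight of $\bfx$. So the affine line is governed by the following statement, whose first part is Sheats' uniqueness theorem.

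\begin{theorem}\label{t:unique}
Let $n\geq1$ and suppose that $W_n<\infty$. Then exactly one admissible $n$-tuple has weight $W_n$. Moreover $W_n>qW_{n-1}$.
\end{theorem}

Changing the digits $y_e$ with $p^e>W_n$ does not affect the admissible tuples, of any length, whose weight is at most $W_n$. In the rest of this section we may therefore assume that $y_e=p-1$ for all large $e$.

\subsection{Digit sequences and chains}

The \emph{type} of $p^e$ is the residue of $e$ in $\Z/b\Z$. Let $t_i(1)\leq t_i(2)\leq\cdots$ be the terms of $y$ of type $i$, listed with multiplicity. Put $t_i(k)=0$ for $k\leq0$, and $s_i(k)=\sum_{l\leq k}t_i(l)$. No term occurs more than $p-1$ times, which gives two facts:
\begin{itemize}
\item[(A)] $t_i(k-(p-1))\leq q^{-1}t_i(k)$ for all $k\in\Z$.
\item[(B)] The terms of $y$ that are smaller than $p^e$ have sum smaller than $p^e$.
\end{itemize}

For an integer vector $m=(m_i)_{i\in\Z/b\Z}$ define
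\[
  k_i(m)=pm_i-m_{i-1},\qquad f(m)=\sum_{i}s_i(k_i(m)).
\]
One may think of $m_i$ as the carry from position $i$ to position $i+1$ when we add up $k_i(m)$ terms of each type $i$ modulo $q-1$. Note that
\begin{equation}\label{eq:total}
  \sum_i k_i(m)=(p-1)\sum_i m_i .
\end{equation}
Inequalities, minima and maxima of vectors are taken coordinatewise. We write $\one_E$ for the indicator vector of $E\subseteq\Z/b\Z$, and $\one=(1,\dots,1)$.

\begin{definition}
A \emph{chain} of length $n$ is a sequence of integer vectors $m^1,\dots,m^n$ with $m^j\geq m^{j-1}+\one$ for $1\leq j\leq n$, where $m^0=0$. Its \emph{cost} is $f(m^1)+\dots+f(m^n)$. A chain is \emph{minimal} if no chain of the same length costs less.
\end{definition}

Every chain has $m^j\geq j\one$. Minimal chains exist, since costs are non-negative integers.

\subsection{Minimal chains}\label{ss:minimal}

\begin{proposition}\label{p:chain}
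There is only one minimal chain of length $n$. It satisfies
\begin{equation}\label{eq:nested}
  0\leq k_i(m^1)\leq k_i(m^2)\leq\dots\leq k_i(m^n)\qquad\text{for all }i.
\end{equation}
\end{proposition}

The proof uses two lemmas. An \emph{arc} is a set $[a,c)=\{a,a+1,\dots,c-1\}\subset\Z/b\Z$ with $a\neq c$. It is non-empty and contains neither $a-1$ nor $c$. If $b=1$ there are no arcs, and the first part of the next lemma already proves the proposition.

\subsubsection{Lowering along an arc}

\begin{lemma}\label{l:lower}
Let $m=m^j$ be the $j$-th member of a minimal chain.
\begin{enumerate}
\item We have $m_i=j$ for some $i$.
\item If $m_i>j$ for all $i$ in an arc $[a,c)$, then $t_a(k_a(m))\leq t_c(k_c(m)+1)$.
\item We have $k_c(m)\geq0$ for all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subseteq\Z/b\Z$ be a set on which $m_i>j$, and put $\tilde m=m-\one_E\geq j\one$. For $0\leq l<j$, replace $m^{j-l}$ by
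\begin{equation}\label{eq:truncation}
  \tilde m^{j-l}=\min(m^{j-l},\ \tilde m-l\one).
\end{equation}
This produces another chain, whose $j$-th member is $\tilde m$. Since $m^{j-l}\leq m-l\one$, only coordinates in $E$ drop, and each drops by at most one.

Suppose that $k_i(\tilde m^{j-l})>k_i(m^{j-l})$. Then the difference is one, and coordinate $i-1$ has dropped. So $i-1\in E$ and $\tilde m^{j-l}_{i-1}=\tilde m_{i-1}-l$, while $\tilde m^{j-l}_i\leq\tilde m_i-l$. Hence $k_i(\tilde m^{j-l})\leq k_i(\tilde m)-l(p-1)$. By (A), the one new term of type $i$ in $f(\tilde m^{j-l})$ is at most $q^{-l}t_i(k_i(\tilde m))$.

Let $\Delta_i$ be the change in the total contribution of type $i$ to the cost, and put $\lambda=\sum_{l=0}^{j-1}q^{-l}<2$. If $i\in E$, then $k_i(\tilde m)<k_i(m)$, so the $j$-th member saves at least $t_i(k_i(m))$. If $i\notin E$ and $i-1\in E$, then $k_i(\tilde m)=k_i(m)+1$. Summing over $l$ gives
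\[
  \Delta_i\leq
  \begin{cases}
    -t_i(k_i(m)) & \text{if } i\in E,\ i-1\notin E,\\
    -(2-\lambda)\,t_i(k_i(m)) & \text{if } i\in E,\ i-1\in E,\\
    \lambda\,t_i(k_i(m)+1) & \text{if } i\notin E,\ i-1\in E,\\
    0 & \text{if } i\notin E,\ i-1\notin E.
  \end{cases}
\]
By minimality, $\sum_i\Delta_i\geq0$.

(1) If not, take $E=\Z/b\Z$. Some $k_i(m)$ is positive by \eqref{eq:total}, so $\sum_i\Delta_i<0$, a contradiction.

(2) Taking $E=[a,c)$ gives $t_a(k_a(m))\leq\lambda\,t_c(k_c(m)+1)$. Each $t_i(k)$ is zero or a power of $p$, and $\lambda<p$, so the factor $\lambda$ can be removed.

(3) Suppose that $k_c(m)<0$. Then $m_{c-1}>pm_c>j$. Moving backwards from $c-1$ and using (1), we find an arc $[a,c)$ on which $m_i>j$ and for which $m_{a-1}=j$. Then $k_a(m)>0$, so $t_a(k_a(m))>0=t_c(k_c(m)+1)$. This contradicts (2).
\end{proof}

\subsubsection{Raising along an arc}

\begin{lemma}\label{l:raise}
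Let $m$ be the $j$-th member of a minimal chain, and let $E=[a,c)$ be an arc on which $m_i>j$. Let $z,z'$ be integer vectors that agree outside $E$, with $z'_i>z_i$ on $E$. If
\[
  k_c(z)>k_c(m)\qquad\text{and}\qquad k_i(z')\leq k_i(m)\ \text{ for all }i\in E,
\]
then $f(z')<f(z)$.
\end{lemma}

\begin{proof}
Put $\tau=t_c(k_c(m)+1)$. By Lemma \ref{l:lower}(3), this is a power of $p$ of type $c$. In passing from $z$ to $z'$, only the types in $E\cup\{c\}$ are affected. As $k_c(z')<k_c(z)$, type $c$ saves at least $t_c(k_c(z))\geq\tau$.

For $i\in E$, Lemma \ref{l:lower}(2) applied to $[i,c)$ gives $t_i(k_i(z'))\leq t_i(k_i(m))\leq\tau$. The last inequality is strict, because $i\neq c$. By (B), the types in $E$ together contribute less than $\tau$ to $f(z')$.
\end{proof}

\subsubsection{Proof of Proposition \ref{p:chain}}

Suppose that two minimal chains differ. Let $j$ be the last index at which they do, and call their $j$-th members $m$ and $z$. We may assume that the set $\{i: m_i>z_i\}$ is non-empty. On this set $m_i>j$, so it is a proper subset of $\Z/b\Z$ by Lemma \ref{l:lower}(1). Let $E=[a,c)$ be a maximal arc in it, so that $z_{a-1}\geq m_{a-1}$ and $z_c\geq m_c$. Let $z'$ agree with $m$ on $E$ and with $z$ elsewhere. Then $k_c(z)>k_c(m)$, and $k_i(z')\leq k_i(m)$ on $E$, so $f(z')<f(z)$ by Lemma \ref{l:raise}. The two chains agree beyond $j$ and $z\leq z'\leq\max(z,m)$. So replacing $z$ by $z'$ gives a cheaper chain, a contradiction.

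We turn to \eqref{eq:nested}. Its first inequality is Lemma \ref{l:lower}(3). Let $j\geq2$, $m=m^j$ and $z=m^{j-1}$, and suppose that $k_c(z)>k_c(m)$. Then $m_{c-1}-z_{c-1}>p(m_c-z_c)\geq p$, so $c-1$ lies in the set $\{i:m_i-z_i\geq2\}$. On this set $m_i>j$, so it is again a proper subset. Let $E=[a,c)$ be the longest arc in it that ends at $c-1$, so that $z_{a-1}=m_{a-1}-1$. Let $z'$ agree with $m-\one$ on $E$ and with $z$ elsewhere. Then $k_i(z')=k_i(m)-(p-1)$ on $E$, so $f(z')<f(z)$ by Lemma \ref{l:raise}. As $z\leq z'\leq m-\one$, replacing $z$ by $z'$ gives a cheaper chain, a contradiction. \qed

\subsection{Finishing the proof of Theorem \ref{t:unique}}

Let $x$ be a positive multiple of $q-1$ having $n_i$ terms of type $i$. Define a vector $\mu(x)$ by
\[
  \mu(x)_i=\frac{1}{q-1}\sum_{l=0}^{b-1}p^{\,b-1-l}\,n_{i-l}\qquad(0\leq i<b).
\]
The sum is positive and congruent to $p^{b-1-i}x$ modulo $q-1$, so $\mu(x)_i$ is a positive integer. Telescoping gives $k_i(\mu(x))=n_i$.

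To an admissible $n$-tuple $\bfx$ we attach the chain $m^j=\mu(x_{n-j+1})+\dots+\mu(x_n)$. The integer $x_{n-j+1}+\dots+x_n$ is the sum of a submultiset of $\calD(y)$ with $k_i(m^j)$ terms of each type $i$. Therefore
\begin{equation}\label{eq:tuple-chain}
  x_{n-j+1}+\dots+x_n\geq f(m^j)\qquad(1\leq j\leq n).
\end{equation}
Summing over $j$, the weight of $\bfx$ is at least the cost of its chain. If the two are equal, then each inequality \eqref{eq:tuple-chain} is an equality, so the chain determines $\bfx$.

Conversely, start from the minimal chain and put $x_{n-j+1}=f(m^j)-f(m^{j-1})$. By \eqref{eq:nested}, this is the sum of the terms $t_i(k)$ with $k_i(m^{j-1})<k\leq k_i(m^j)$. As $j$ varies these form disjoint submultisets of $\calD(y)$, and they are non-empty by \eqref{eq:total}. Moreover
\[
  f(m^j)\equiv\sum_{i=0}^{b-1}p^i\,(pm^j_i-m^j_{i-1})\equiv0\pmod{q-1}.
\]
So $\bfx$ is admissible, and its weight is the minimal cost.

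It follows that $W_n$ is the minimal cost. A tuple of weight $W_n$ thus has a minimal chain, and is determined by that chain. Uniqueness now follows from Proposition \ref{p:chain}.

Finally, if $m^1,\dots,m^n$ is the minimal chain, then $m^2-\one,\dots,m^n-\one$ is a chain of length $n-1$. We have $f(m-\one)\leq q^{-1}f(m)$ by (A), and $f(m^1)>0$ by \eqref{eq:total}. Hence $qW_{n-1}\leq W_n-f(m^1)<W_n$. \qed

\section{Ordinary curves with \texorpdfstring{$\infty$}{infinity} rational}\label{s:curves}

In this section $d=1$, and $y\in\Z_p$ is arbitrary. If $W_n<\infty$, put $\gamma_n=(-1)^n\binom{y}{\bfx}\in\F_p^\times$, where $\bfx$ is the admissible $n$-tuple of weight $W_n$. In particular $\gamma_0=1$. We write $o(\pi^W)$ for any element of $\C_\infty$ of valuation greater than $W$.

\subsection{Power sums over a subspace}

\begin{lemma}\label{l:subspace}
Let $n\geq0$, and let $V\subset\pi\F_q[[\pi]]$ be an $\F_q$-subspace of finite dimension at least $n$. If $W_n=\infty$, then $\sum_{u\in V}(1+u)^y=0$. If $W_n<\infty$, then
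\[
  \sum_{u\in V}(1+u)^y=
  \begin{cases}
    \gamma_n\pi^{W_n}+o(\pi^{W_n}) & \text{if } V\cap\pi^{n+1}\F_q[[\pi]]=0,\\
    o(\pi^{W_n}) & \text{otherwise}.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Choose a basis $u_1,\dots,u_k$ of $V$ with leading coefficients $1$ and strictly increasing valuations, so that $v(u_j)\geq j$. Expand the sum by \eqref{eq:carlitz}. The summand of an admissible $k$-tuple $\bfx$ has valuation
\[
  \sum_j v(u_j)x_j\ \geq\ \sum_j jx_j\ \geq\ W_k\ \geq\ W_n .
\]
In particular there are no summands if $W_n=\infty$. Otherwise, by Theorem \ref{t:unique}, equality holds throughout exactly when $k=n$, all $v(u_j)=j$, and $\bfx$ is the unique tuple of weight $W_n$. The first two of these conditions together say that $V\cap\pi^{n+1}\F_q[[\pi]]=0$.
\end{proof}

\subsection{Summing over divisor classes}

Let $\kappa$ be the number of divisor classes of degree $g-1$ on $X$ that contain no effective divisor.

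\begin{proposition}\label{p:leading}
Let $X$ be any curve, and let $n\geq0$. If $W_n=\infty$, then $S_{g+n}(y)=0$. Otherwise
\[
  S_{g+n}(y)=\kappa\,\gamma_n\,\pi^{W_n}+o(\pi^{W_n}).
\]
\end{proposition}

\begin{proof}
We identify non-zero ideals of $A$ with effective divisors prime to $\infty$, and group those of degree $g+n$ by their divisor class $C$.

Suppose that $C$ contains such a divisor $D$. Then all such divisors in $C$ are obtained, once each, as $D+\operatorname{div}(1+u)$ with $u\in V=H^0(D-\infty)\subset\pi\F_q[[\pi]]$. So $C$ contributes
\[
  \langle D\rangle^y\sum_{u\in V}(1+u)^y .
\]
Here $\langle D\rangle^y$ is a $1$-unit, $\dim V\geq n$ by Riemann--Roch, and $V\cap\pi^{n+1}\F_q[[\pi]]=H^0(D-(n+1)\infty)$. We apply Lemma \ref{l:subspace}. If $W_n=\infty$, the contribution vanishes. If $W_n<\infty$, it is $\gamma_n\pi^{W_n}+o(\pi^{W_n})$ when
\begin{equation}\label{eq:non-effective}
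  h^0(C-(n+1)\infty)=0,
\end{equation}
and it is $o(\pi^{W_n})$ otherwise.

Exactly $\kappa$ classes $C$ of degree $g+n$ satisfy \eqref{eq:non-effective}. Each of them does contain an effective divisor prime to $\infty$, because $h^0(C-\infty)\leq n$ by \eqref{eq:non-effective}, while $h^0(C)\geq n+1$ by Riemann--Roch.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{t:main}}

Let $X$ be ordinary. By \eqref{eq:reduction}, $S_g(y)$ is a unit. Proposition \ref{p:leading} with $n=0$ then shows that $p\nmid\kappa$. The same proposition now gives
\[
  v(S_{g+n}(y))=W_n\qquad\text{for all }n\geq0.
\]
For each $n\geq1$ with $W_n<\infty$, put $\nu_n=W_n-W_{n-1}$. This is a multiple of $q-1$ that depends only on $y$ and $q$. By Theorem \ref{t:unique} we have $\nu_1>0$, and $\nu_n>(q-1)W_{n-1}\geq\nu_{n-1}$ for $n\geq2$. Since $S_0(y)=1$ and every $S_N(y)$ is integral, the Newton polygon of $Z_A(T,y)$ consists of a horizontal segment of length $g$ followed by segments of length one with slopes $\nu_1<\nu_2<\cdots$. The theorem holds with $\alpha_{q,n}=\nu_n/(q-1)$. \qed

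\section{Curves with \texorpdfstring{$\infty$}{infinity} of higher degree}\label{s:higher}

\subsection{A counterexample on the projective line}\label{ss:example}

We prove Theorem \ref{t:failure}(1). Let $\theta$ be the coordinate on $X=\mathbb{P}^1_{\F_2}$, which is ordinary as $g=0$. Let $\infty$ be the zero of $\pi=\theta^2+\theta+1$. Let $\omega\in\F_4\subset K_\infty$ be the residue of $\theta$, and put $t=\theta-\omega$. Then $v(t)=1$ and $\theta^4=\omega+t^4$.

Effective divisors of degree $N$ correspond to non-zero polynomials $F\in\F_2[\theta]$ of degree at most $N$: take the zeros of $F$, together with $N-\deg F$ times the pole of $\theta$. Such a divisor defines an ideal $\fraka$ of $A$ when $F(\omega)\neq0$. In that case $\fraka^2$ is generated by $F^2/\pi^N$, so $\langle\fraka\rangle=F(\theta)/F(\omega)$. As $F(\omega)^6=1$, we get $\langle\fraka\rangle^5=F(\omega)F(\theta)F(\theta^4)$. This product vanishes when $F(\omega)=0$, so
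\[
  S_N(5)=\sum_{\deg F\leq N}F(\omega)F(\theta)F(\theta^4).
\]

The summand is a cubic form in the $N+1$ coefficients of $F$. A monomial sums to zero over $\F_2^{N+1}$ unless it involves every variable. Hence $S_N(5)=0$ for $N\geq3$, and $S_2(5)$ is the permanent of the Vandermonde matrix of $\omega,\theta,\theta^4$. In characteristic two this is the determinant, $t\cdot t^4\cdot(t^4+t)$. Adding up the three non-zero summands for $N=1$, we find
\[
  Z_A(T,5)=1+(1+t+t^4+t^5)\,T+(t^6+t^9)\,T^2 .
\]
The slopes are $0$ and $6$, so $R_A(5)=\{0,12\}$. Formula \eqref{eq:formula} would require each positive real part to occur twice. \qed

\begin{remark}
The step of \cite{KMU} that appears to fail for $d\geq2$ is Proposition 7.1, which transfers the Frobenius matrix of the affine line to a $\tau$-module over $\F_r\otimes_{\F_q}K_\infty$. This ring is a product of $d$ copies of $K_\infty$, and $\F_r$ embeds differently in each of them. The $\tau$-module attached to a character depends on that embedding. The issue does not arise for $d=1$. Nothing in our proofs depends on this remark.
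\end{remark}

\subsection{General curves}

Now let $X$ be any curve and let $d\geq2$. We will find exponents for which $Z_A(T,y)$ has more zeros than \eqref{eq:formula} allows. Write the class number of $A$ as $h=p^wh'$ with $p\nmid h'$. Call a positive integer $y$ \emph{$\ell$-divisible} if $y/h'$ is an integer divisible by both $r-1$ and $q^\ell-1$.

\begin{lemma}\label{l:degree}
If $\ell$ is sufficiently large and $y$ is $\ell$-divisible, then $S_N(y)\neq0$ for some $N\geq\ell$.
\end{lemma}

\begin{proof}
By the Weil bound, $A$ has a prime $\frakp$ of degree $\ell$ once $\ell$ is large. For each ideal $\fraka$ of degree $N$ choose a generator $a_\fraka$ of $\fraka^h$. It has valuation $-hN/d$. Since $r-1$ divides $y/h'$,
\[
  S_N(y)^{p^w}=\sum_\fraka\langle a_\fraka\rangle^{y/h'}=\sum_\fraka\bigl(\pi^{hN/d}a_\fraka\bigr)^{y/h'}.
\]
Up to a power of $\pi$ this is $\sum_\fraka a_\fraka^{y/h'}\in A$. Since $q^\ell-1$ divides $y/h'$, that element is congruent modulo $\frakp$ to the number of ideals of degree $N$ prime to $\frakp$. By \eqref{eq:reduction}, the generating series of these numbers is congruent modulo $p$ to $(1-T^\ell)(1+\dots+T^{d-1})P(T)$, a polynomial of degree at least $\ell$ over $\F_p$.
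\end{proof}

\begin{lemma}\label{l:exponents}
Fix integers $y^*\geq0$ and $e\geq1$. There is a constant $B$ such that, for every sufficiently large prime $\ell$, some $\ell$-divisible integer $y\equiv y^*\pmod{p^e}$ has base-$r$ digit sum at most $(q-1)\ell+B$.
\end{lemma}

\begin{proof}
Put $M=h'(r-1)$, and fix a power $Q$ of $r$ with $p^e\mid Q$ and $Q\equiv1\pmod M$. The base-$q$ expansion expresses $q^\ell-1-y^*$ as a sum of $s\leq(q-1)\ell$ powers of $q$, where $s\equiv-y^*\pmod{q-1}$. Splitting a summand $q^{k+1}$ into $q$ copies of $q^k$ raises $s$ by $q-1$, and is possible as long as $s<q^\ell-1-y^*$. So for large $\ell$, fewer than $M$ splittings achieve $s\equiv-y^*\pmod M$.

For a large prime $\ell$, every power of $q$ is congruent modulo $q^\ell-1$ to a positive power of $Q$. Replace the $s$ summands by such powers $Q^{e_1},\dots,Q^{e_s}$, and set
\[
  y=y^*+Q^{e_1}+\dots+Q^{e_s}.
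\]
Then $y\equiv y^*\pmod{p^e}$, and both $M$ and $q^\ell-1$ divide $y$. Every prime factor of $\Phi=(q^\ell-1)/(q-1)$ is either $\ell$ or congruent to $1$ modulo $\ell$. So for $\ell>M$ we have $M\Phi\mid y$, and $y$ is $\ell$-divisible. Its base-$r$ digit sum is at most $y^*+s\leq y^*+(q-1)(\ell+M)$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{t:failure}}

Write $W_n^{(r)}(y)$ for the minimal weights defined with $r$ in place of $q$. By the proof of Theorem \ref{t:main}, formula \eqref{eq:formula} says that the Newton polygon of $Z_A(T,y)$ joins the origin to the successive points $(g-1+d+dn,\ W_n^{(r)}(y))$ for which $W_n^{(r)}(y)<\infty$.

Fix a residue class $y^*+p^e\Z_p$. Take a large prime $\ell$, an integer $y$ as in Lemma \ref{l:exponents}, and $N\geq\ell$ as in Lemma \ref{l:degree}. Let $n$ be the largest index with $W_n^{(r)}(y)<\infty$. A positive multiple of $r-1$ has base-$r$ digit sum at least $r-1$, so \eqref{eq:no-carry} gives $(r-1)n\leq(q-1)\ell+B$. Since $d\geq2$ we have $d(q-1)<r-1$. Hence, for $\ell$ large,
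\[
  g-1+d+dn<\ell\leq N .
\]

Now let $y'\equiv y\pmod{p^k}$. The exponents $y$ and $y'$ have the same admissible tuples of weight less than $p^k$, so $W_{n+1}^{(r)}(y')\geq p^k$. If \eqref{eq:formula} held at $y'$, we would therefore have $v(S_N(y'))\geq p^k/d$. But $S_N$ is continuous and $S_N(y)\neq0$, so $v(S_N(y'))=v(S_N(y))<p^k/d$ once $k$ is large. Thus \eqref{eq:formula} fails on a neighbourhood of $y$. As the residue class was arbitrary, this proves Theorem \ref{t:failure}(2). \qed

\end{document}
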